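# The Price of Anarchy on a Random Lattice Peaks at the Percolation Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Little is known about which large random networks make selfish routing inefficient. Skinner (2015) sent one unit of traffic across a directed square lattice of size $L$, whose edges independently have cost $x$ with probability $p$ and cost $1$ otherwise. On the basis of simulations, he predicted that as $L\to\infty$ the price of anarchy develops an infinitely sharp peak at the oriented percolation threshold $p_c$. We prove that $p_c$ is the only value of $p$ at which the expected price of anarchy does not tend to $1$. Outside any neighborhood of $p_c$ the convergence is uniform. At $p_c$ the expected price of anarchy is bounded away from $1$ in logarithmic average over $L$, and hence on a set of sizes of positive lower logarithmic density. Along these sizes the maximizing values of $p$ converge to $p_c$.

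## 1. Introduction

In a nonatomic routing game, traffic made of negligible users travels through a network whose delays depend on the loads. At a Wardrop equilibrium all users take paths of least delay. The price of anarchy (PoA) divides the resulting total delay by the smallest feasible one. For affine costs it never exceeds $4/3$ (Roughgarden and Tardos, 2002), a value attained by Pigou's two parallel edges with costs $x$ and $1$.

This bound says little about typical networks. Skinner (2015) therefore placed Pigou's two edges at random on a large directed lattice, with a proportion $p$ of congestible ones. His simulations show a peak of height about $1.05$ near the threshold $p_c\approx0.6447$ at which the congestible edges percolate. The peak narrows as the lattice grows, and he predicted that in the limit it is infinitely sharp and located exactly at $p_c$. This paper addresses that prediction.

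### 1.1. Our contribution

We work with Skinner's original model. For every $\delta>0$ we show that
$$\lim_{L\to\infty}\ \sup_{|p-p_c|\ge\delta}\mathsf E_p\,\mathsf{PoA}_L=1$$
(Theorem 3.5), whereas
$$\liminf_{N\to\infty}\frac1{\log N}\sum_{L=2}^N\frac{\mathsf E_{p_c}\mathsf{PoA}_L}{L}>1$$
(Theorem 5.4). Thus $p_c$ is the unique maximizer of $\limsup_L\mathsf E_p\mathsf{PoA}_L$. The simulations suggest that the critical lower bound holds for every large $L$. We do not prove this stronger statement.

The critical case is handled by letting the demand vary. A PoA close to $1$ forces the optimal cost per user to be nearly affine between the demands $1/2$ and $1$. We show that lowering the demand is asymptotically equivalent to enlarging the lattice. Efficiency therefore forces the optimal cost to be nearly affine in the size, between $L$ and $2L$. We also show that this cost increases by a definite factor over each such range, but is $O(\sqrt L)$ overall. Hence it cannot be nearly affine on almost all scales.

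The main difficulty is the comparison of different sizes. At $p_c$ the relevant length scale diverges with $L$, at a rate governed by unknown exponents. We extract this scale, together with the paths needed to join flows, from the optimal flow itself.

### 1.2. Related work

Youn et al. (2008) computed the PoA of road networks and random graphs numerically. Variants of Skinner's model were investigated by Rose et al. (2016) and Saray et al. (2025), through simulations and scaling arguments. We know of no earlier rigorous result on the limiting PoA of the model for $0<p<1$. Valiant and Roughgarden (2010) established Braess's paradox in Erdős–Rényi graphs.

For a fixed network, Colini-Baldeschi et al. (2020) determined the light and heavy traffic limits of the PoA. Cominetti et al. (2019) treated intermediate demands. They expressed the equilibrium cost as the derivative of a convex value function, and combined this with the scaling law of Roughgarden and Tardos (2002). Our Lemma 2.1 uses this technique.

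Limit theorems for optimal flows in random media were obtained by Aldous (2007) and Gladbach et al. (2024), in regimes without a diverging critical scale. Our input on critical percolation is the box-crossing theorem of Duminil-Copin et al. (2018). Several other devices are adapted from standard ones:

- The use of disjoint crossings to bound a resistance goes back to Grimmett and Kesten (1984).
- Patching by maxima and minima is customary for height functions.
- Lemma 4.1 extends the disjoint-cutset argument of first-passage percolation to convex costs.
- Lemma 4.5 is a Peierls estimate, and Lemma 5.1 is a quantitative differentiation argument.

### 1.3. Organization of the paper

Section 2 presents the model and the results we quote. Section 3 deals with $p\ne p_c$. Section 4 constructs flows at $p_c$, and Section 5 uses them to locate the peak.

## 2. The random routing model

Let $\mathbb L=\{(x,t)\in\mathbb Z^2:x+t\text{ even}\}$, with edges directed from $(x,t)$ to $(x\pm1,t+1)$. We call $t$ the *level*. The edges carry independent labels $U_e$, uniform on $[0,1]$. An edge is *open* if $U_e\le p$ and *closed* otherwise. The cost of an open edge equals its load, and the cost of a closed edge is $1$.

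For $L\ge2$, the network $\mathcal G_L$ consists of the levels $0,\dots,2L$, with $x$ taken modulo $2L$. It has $4L^2$ edges. Traffic may use any path from level $0$ to level $2L$. We often lift paths to $\mathbb L$. A region whose horizontal sections are narrower than $2L$ has the same law in $\mathcal G_L$ as in $\mathbb L$.

The letters $c,C$ denote positive constants that may change from line to line.

### 2.1. Equilibrium and social optimum

A *flow* is a nonnegative combination of paths, and its *demand* is the total weight. We denote a flow by its load profile $z=(z_e)$, and regard a unit flow as the law of a random path. The social cost is
$$\mathsf{SC}(z)=A(z)+Q(z),\qquad A(z)=\sum_{e\text{ closed}}z_e,\qquad Q(z)=\sum_{e\text{ open}}z_e^2 .$$
We also write $\|z\|^2=\sum_ez_e^2$. For nonnegative loads,
$$\sum_{i=1}^k\mathsf{SC}(z^i)\le\mathsf{SC}\Big(\sum_{i=1}^kz^i\Big)\le k\sum_{i=1}^k\mathsf{SC}(z^i).\tag{2.1}$$

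The minimum social cost at demand $\mu$ is the convex function $V_L(\mu)=\mu h_L(\mu)$, where
$$h_L(\mu)=\min\{A(z)+\mu Q(z):z\text{ a unit flow}\}.$$
Clearly $h_L(\mu)\le h_L(a\mu)\le ah_L(\mu)$ for $a\ge1$.

The Wardrop equilibria at unit demand are the unit flows that minimize $A+Q/2$. They all have the same social cost $\lambda_L$ (Beckmann et al., 1956). We set $\mathsf{PoA}_L=\lambda_L/V_L(1)$.

**Lemma 2.1.** *For every $\mu\ge0$,*
$$h_L(\mu)\le(2-2\mu)\,h_L(1/2)+(2\mu-1)\,\lambda_L.\tag{2.2}$$
*In particular,*
$$1\le\mathsf{PoA}_L\le\frac{2h_L(1/2)-h_L(0)}{h_L(1)}\le2.\tag{2.3}$$
*Moreover, $\operatorname{Var}V_L(1)\le\mathsf EV_L(1)$.*

*Proof.* An equilibrium $z$ satisfies $h_L(1/2)=A(z)+Q(z)/2$ and $\lambda_L=A(z)+Q(z)$. So the right side of (2.2) equals $A(z)+\mu Q(z)$. Taking $\mu=0$ gives (2.3).

Let $D_e$ be the value of $V_L(1)$ with $e$ closed minus its value with $e$ open. Loads are at most $1$, so $D_e\ge0$. If $e$ is open and $z$ is optimal, then $D_e\le z_e$. The Efron–Stein inequality bounds the variance by $\sum_ep(1-p)\mathsf ED_e^2\le\mathsf EQ(z)$. ∎

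### 2.2. Oriented percolation

We use the Harris and BK inequalities (see Grimmett, 1999) and the following results. Let $\theta_n(p)$ be the probability that an open path joins the origin to level $n$.

**(P1)** For $p<p_c$, $\theta_n(p)$ decays exponentially (Durrett, 1984).

**(P2)** For $p>p_c$ there is $a>0$ such that, with probability at least $1-Ce^{-cn}$, an open path joins $(-\infty,0]\times\{0\}$ to $[an,\infty)\times\{n\}$ (Durrett, 1984, Sections 3 and 11).

**(P3)** Let $p_1<p_2$. The $\mathsf P_{p_2}$-probability that two given sets are joined by at most $r$ edge-disjoint open paths is at most $(p_2/(p_2-p_1))^r$ times the $\mathsf P_{p_1}$-probability that they are not joined (Grimmett, 1999, Theorem 2.45, with Menger's theorem).

**(P4)** There is $\beta\in(0,1)$ with $\theta_n(p_c)\le n^{-\beta}$ (Duminil-Copin et al., 2018, Theorem 1.1).

**(P5)** There are $c_1>0$ and integers $w_n$ such that, at $p_c$ and for large $n$, open crossings satisfy the following bounds (ibid., Theorem 1.3).

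- A left-right crossing of $[0,3w_n]\times[0,n]$ and a bottom-top crossing of $[0,w_n]\times[0,3n]$ each have probability at least $c_1$.
- A left-right crossing of $[0,w_n]\times[0,3n]$ and a bottom-top crossing of $[0,3w_n]\times[0,n]$ each have probability at most $1-c_1$.

The lower bounds imply $w_n\le n$ and $w_n\to\infty$.

## 3. Networks away from the threshold

### 3.1. Subcritical networks

Below $p_c$, congestion accounts for a vanishing share of the cost.

**Proposition 3.1.** *Let $p_0<p_c$. Uniformly in $p\le p_0$,*
$$\mathsf E_p\mathsf{PoA}_L=1+O\big(L^{-1/3}\sqrt{\log L}\big).$$

*Proof.* Let $\tau(v)$ be the least number of closed edges on a path from the origin to $v$. By (P1) we can choose $m_0$, and then $a$, so that the sum of $\mathsf E_{p_0}e^{-a\tau(v)}$ over level $m_0$ is at most $1/2$. Summing over the positions of a path at multiples of $m_0$ gives
$$\mathsf E_pe^{-ah_L(0)}\le L\,2^{-\lfloor2L/m_0\rfloor}.$$
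Hence $h_L(0)\ge cL$ except with probability $Ce^{-cL}$.

Let $m$ be an even integer nearest to $L^{2/3}$. Let $\tau^+$ and $\tau^-$ be the minima of $\tau(x,m)$ over $x\ge0$ and $x\le0$, and put $\tau=\tau^+\wedge\tau^-$. Changing the edges between two consecutive levels changes each of these by at most $1$. Since $\tau^\pm$ have the same law, the bounded differences inequality gives $\mathsf E\tau^\pm\le\mathsf E\tau+C\sqrt m$. With a union bound over starting points, it also gives
$$\mathsf Eh_L(0)\ge\lfloor2L/m\rfloor\big(\mathsf E\tau-C\sqrt{m\log L}\big).$$

Now build a path in stages of $m$ steps. At each stage follow the minimizer of the translated $\tau^+$ if the path is left of its starting column, and that of $\tau^-$ otherwise. The path stays within $2m$ of that column. Its expected number of closed edges is at most $(2L/m+1)(\mathsf E\tau+C\sqrt m)$.

Dividing the demand equally among $\lfloor L/(3m)\rfloor$ disjoint paths of this kind gives $Q\le Cm$. Therefore
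$$\mathsf E[h_L(1)-h_L(0)]\le CL^{2/3}\sqrt{\log L}.$$
Finally, (2.3) gives $\mathsf{PoA}_L-1\le(h_L(1)-h_L(0))/h_L(1)$. ∎

### 3.2. Supercritical networks

A *stationary flow* at $p$ is a family $(z_e)$ of nonnegative square-integrable functions of the labels that commutes with the translations of $\mathbb L$, is conserved at every vertex, and vanishes on closed edges. Let $e^+$ and $e^-$ be the right and left edges leaving the origin. The *density*, *drift* and *energy* of $z$ are
$$\tfrac12\mathsf E(z_{e^+}+z_{e^-}),\qquad\tfrac12\mathsf E(z_{e^+}-z_{e^-}),\qquad\tfrac12\mathsf E(z_{e^+}^2+z_{e^-}^2).$$
Let $\rho(p)$ be the infimum of the energy at density $1$. This function is nonincreasing. By averaging a flow with its reflection, we may restrict the infimum to drift $0$.

**Lemma 3.2.** *Let $p_k\to p$, and let $\mathcal R_k$ be rectangles with even sides tending to infinity. Let $y^k\ge0$ be loads, depending on the labels, on the $p_k$-open edges of $\mathcal R_k$. Assume that $\mathsf E\|y^k\|^2\le(\mathcal E+o(1))|\mathcal R_k|$, and that the expected total violation of conservation at interior vertices is $o(|\mathcal R_k|)$. Then there is a stationary flow at $p$ of energy at most $\mathcal E$ whose mean loads on $e^\pm$ are, along a subsequence, the limits of the expected average loads of $y^k$ on right and left edges.*

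*Proof.* Extend $y^k$ by zero. By Cauchy–Schwarz, the expected violation on the boundary is also $o(|\mathcal R_k|)$. For each edge $e$, average over the $|\mathcal R_k|/2$ translations that move $e$ into $\mathcal R_k$, translating the labels as well. The resulting field commutes with translations and has energy at most $\mathcal E+o(1)$. Its divergence tends to $0$ in $L^1$. Any weak $L^2$ limit point has the required properties. ∎

The faces of $\mathbb L$ are the points with $x+t$ odd. A conserved load $z$ has a *stream function* $\psi$ on the faces, which increases by $z_e$ when $e$ is crossed from left to right. Conversely, any function with nonnegative increments of this kind defines a conserved load.

Maxima and minima of stream functions are again stream functions. Their load on an edge is at most the largest of the original loads.

For a stationary flow with density $1$ and drift $d$, normalized by $\psi(1,0)=0$,
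$$\max_{[0,R]^2}|\psi(x,t)-(x-dt)|=o(R)\quad\text{in probability}.\tag{3.1}$$
To see this, apply the ergodic theorem along the bottom side and along finitely many equally spaced vertical lines, and use the monotonicity of $\psi$ in $x$.

**Lemma 3.3.** *The function $\rho$ is finite and left-continuous on $(p_c,1]$.*

*Proof.* Fix $p_c<p_0<p$. By (P2) at a smaller parameter and (P3), with probability tending to $1$ there are $\lceil cn\rceil$ edge-disjoint $p_0$-open paths as in (P2). They lie in $[-2n,2n]\times[0,n]$. Lemma 3.2, normalization and reflection yield stationary flows $z^\pm$ at $p_0$, with density $1$ and drifts $\pm d$, where $d>0$. In particular $\rho(p)<\infty$.

Put $z^0=(z^++z^-)/2$. Let $z$ be a stationary flow at $p$ with density $1$, drift $0$ and energy $\mathcal E$. Denote the normalized stream functions by $\psi_\pm,\psi_0,\psi$.

Let $p'\in(p_0,p)$, let $\varepsilon>0$, and let $R$ be even. Call $[0,R]^2$ *good* if none of its labels lies in $(p',p]$ and the error in (3.1) is at most $\varepsilon R$ for $\psi$ and $\psi_\pm$. On a good square define
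$$\varphi^+=\psi_0\vee\big(\min\{2\psi_0,\ R,\ \psi_-,\ \psi_++dR\}-5\varepsilon R\big),$$
$$\varphi^-=\psi_0\wedge\big(\max\{0,\ 2\psi_0-R,\ \psi_+,\ \psi_--dR\}+5\varepsilon R\big).$$
Let $\kappa=\min\{x,R-x,dt,d(R-t)\}$. The inner minimum is within $2\varepsilon R$ of $x+\kappa$, and the inner maximum is within $2\varepsilon R$ of $x-\kappa$. Hence the stream function $\varphi^-\vee(\psi\wedge\varphi^+)$ equals $\psi_0$ on the boundary and equals $\psi$ where $\kappa\ge8\varepsilon R$. Its load is $p'$-open and at most $z+z^++z^-$.

Tile the plane by such squares, and modify $z^0$ in this way inside each good one. The boundary values are unchanged, so the result is conserved and has average mean load $1$. By Lemma 3.2,
$$\rho(p')\le\mathcal E+C(\varepsilon+1/R)+\mathsf E\Big[R^{-2}\sum_{e\subset[0,R]^2}(z^0_e)^2\,;\ [0,R]^2\text{ not good}\Big],$$
where $C$ depends only on $z$ and $z^\pm$. The averages in the last term are uniformly integrable. Let $p'\uparrow p$, then $R\to\infty$, and then $\varepsilon\to0$. ∎

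**Proposition 3.4.** *If $p_L\to p>p_c$, then $V_L(\mu)\to\rho(p)\mu^2$ in $\mathsf P_{p_L}$-probability, for each $\mu>0$.*

*Proof.* By Lemma 3.3, at some $p'<p$ there is a stationary flow of density $1$, drift $0$ and energy at most $\rho(p)+\varepsilon$. On $[0,2L]^2$, truncate its stream function between $\varepsilon L$ and $(2-\varepsilon)L$. By (3.1), with probability tending to $1$ the result is constant on each vertical side. It then defines an open flow in $\mathcal G_L$ with demand $2(1-\varepsilon)L$. After rescaling, the ergodic theorem gives
$$V_L(\mu)\le\mu^2\,\frac{\rho(p)+2\varepsilon}{(1-\varepsilon)^2}$$
with probability tending to $1$.

Consequently, for some $\varepsilon_L\to0$, the event $\Omega_L=\{V_L(\mu)\le\rho(p)\mu^2+\varepsilon_L\}$ has probability tending to $1$. On $\Omega_L$, multiply an optimal flow by $2L/\mu$ and delete its load on closed edges. Off $\Omega_L$, take the zero load. The deleted load totals $O(L)$, and the squared norm is at most $4L^2V_L(\mu)/\mu^2$. Lemma 3.2 gives $\liminf\mathsf E[V_L(\mu);\Omega_L]\ge\rho(p)\mu^2$. Together with the definition of $\Omega_L$, this proves the claim. ∎

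**Theorem 3.5.** *For every $\delta>0$, $\mathsf E_p\mathsf{PoA}_L\to1$ uniformly on $\{|p-p_c|\ge\delta\}$.*

*Proof.* Below $p_c$ use Proposition 3.1. Above $p_c$, compactness reduces the claim to sequences $p_L\to p>p_c$. By (2.3) and Proposition 3.4, $\mathsf{PoA}_L\le4V_L(1/2)/V_L(1)\to1$ in probability. The PoA is bounded, so its expectation converges too. ∎

## 4. Flows in critical networks

From now on $p=p_c$ and $s_L=\mathsf EV_L(1)$. Constants are absolute unless a dependence is displayed.

### 4.1. Crossing costs

A *channel* $\Gamma$ is the set of all paths between two given levels that stay in a given finite set of vertices. We require it to be nonempty. For $0<I\le1$, let
$$F_\Gamma(I)=\min\{A(y)+I\|y\|^2:y\text{ a unit flow on }\Gamma\}.$$
This quantity is nonincreasing in the set of open edges. Its minimizer $y$ satisfies
$$\mathsf{SC}(fy)\le f\max\{1,f/I\}\,F_\Gamma(I)\qquad(f>0).\tag{4.1}$$

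The next lemma shows that a channel which is cheap with positive probability is cheap on average.

**Lemma 4.1.** *Write $F=F_\Gamma(I)$. If $k\ge1$ and $\mathsf P(F\le k)\ge\eta$, then $\mathsf P(F\ge6kr)\le(1-\eta)^r$ for all integers $r\ge0$. Consequently $\mathsf EF\le6k/\eta$. Moreover, every channel satisfies $\mathsf EF^2\le C(1+\mathsf EF)^2$.*

*Proof.* Let $z$ be the minimizer, and let $b_e$ be the indicator that $e$ is closed. By optimality, $z$ uses only shortest paths for the lengths $b_e+2Iz_e\le3$. Their common length is $\ell=A(z)+2I\|z\|^2\ge F$. Let $\ell(v)$ be the distance from the bottom to $v$ within $\Gamma$.

Fix an interval $J\subset[0,\ell]$ of length $3k$. For $e=(v,v')$, let $d_e$ be the length of $J\cap[\ell(v),\ell(v')]$, with $d_e=0$ if $\ell(v')\le\ell(v)$. The sum of $d_e$ along any path is at least $3k$, with equality along shortest paths.

Let $E_J$ be the set of closed edges with $d_e>0$. Take any configuration in which $E_J$ is closed, and write $A'$ for its version of $A$. Since $(d_e-b_e)_+\le\min\{d_e,2Iz_e\}$, every unit flow $y$ satisfies
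$$3k\le A'(y)+\sum_ey_e(d_e-b_e)_+\le A'(y)+I\|y\|^2+\frac12\sum_ez_ed_e .$$
The last term equals $3k/2$. So closing $E_J$ guarantees $F>k$.

If $F\ge6kr$, the intervals $[6ki,6ki+3k]$ with $0\le i<r$ give disjoint sets $E_J$, because their gaps are at least $3$. The BK inequality yields the tail bound, and hence the bound on the mean. For the second moment, take $k=1+2\mathsf EF$ and $\eta=1/2$. ∎

**Lemma 4.2.** *The following hold for large even $m$. Intervals are placed on even levels.*

*(a) A strip of width $kw_m$ with integer sides is crossed in a given lateral direction, by an open path within a given range of $2m$ steps, with probability at most $(1-c_1)^k$.*

*(b) An open path of $m$ steps starts in a given interval of length $Kw_m$ with probability at most $1-c(K)$.*

*(c) If $m\le n\le2rm$, then $w_n\le Cr^2w_m$.*

*(d) The probability that an open path of $rm$ steps starts in a given interval of length $w_m$ tends to $0$ as $r\to\infty$, uniformly in $m$.*

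*Proof.* (a) Split the strip into $k$ edge-disjoint strips. Each lies in a lattice translate or reflection of $[0,w_m]\times[0,3m]$, so (P5) applies.

(b) Place an interval of length $w_m/2$ in the middle third of the base of a translate of $[0,3w_m]\times[0,m]$. A path from it crosses the box vertically or one of the outer thirds laterally. By Harris's inequality, none of these crossings occurs with probability at least $c_1^3$. Cover the given interval by such intervals and apply Harris's inequality again.

(c) A left-right crossing of $[0,3w_n]\times[0,n]$ advances by at least $3w_n/r$ in one of $r$ ranges of $2m$ steps. If $k=\lfloor w_n/(rw_m)\rfloor\ge1$, it crosses there one of at most $6r$ fixed strips of width $kw_m$. Thus $c_1\le6r^2(1-c_1)^k$, which gives $k\le Cr$.

(d) If $w_{rm}<4w_m$, then (P5) and (b) give $c_1\le(1-c(4))^{3r}$. Hence $w_{r_0m}\ge4w_m$ for some absolute $r_0\ge2$. Put $m_k=r_0^km$ and $W_k=w_{m_k}$, and center the interval near the origin.

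For $k\ge1$, consider the event that neither of the boxes $\pm[W_k,2W_k]\times[0,2m_k]$ is crossed outwards and that $[-2W_k,2W_k]\times[m_k,2m_k]$ is not crossed vertically. These events are independent. Each has probability at least $c$, by (a), (b) and Harris's inequality. Each prevents an open path from the interval from reaching level $2m_k$. ∎

### 4.2. Tubes

Call $(n,I)$ *$K$-conducting* if there is a slope $\sigma$ with $|\sigma|\ge w_n/(Kn)$ such that, for every $T$, the *tube*
$$\{(x,t):|x-\sigma t|\le Kw_n,\ 0\le t\le T\}$$
is a channel with $\mathsf EF(I)\le K(1+T/n)$. By reflection, both signs of $\sigma$ are then available.

Suppose in addition that $n=o(L)$ and $\mu w_n/L\le K'I$. Dividing the demand among at least $L/(3Kw_n)$ disjoint parallel tubes and using (4.1), we get
$$\mathsf Eh_L(\mu)\le C(K,K')\,L/n.\tag{4.2}$$

**Lemma 4.3.** *For all $\eta,K>0$ there is $K''$ such that the following holds for large multiples $n$ of $6$ and all $I\in(0,1]$. Suppose that, with probability at least $\eta$, there is a unit flow $y$ on open bottom-top crossings of $[-Kw_n,Kw_n]\times[0,n]$ with $I\|y\|^2\le K$. Then $(n,I)$ is $K''$-conducting.*

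*Proof.* We find a cheap channel whose paths move sideways, and then chain copies of it.

Let $n_1=2n/3$, let $m$ be the largest even integer not exceeding $n/(3r)$, and put $u=w_m$. Consider the levels $n_1+im$ for $0\le i\le r$. By Lemma 4.2(b,c), the probability that some open crossing has all its positions on these levels within distance $u$ of each other is at most $C(K)r^2(1-c(2))^r$. Fix $r=r(\eta,K)$ so that this is at most $\eta/2$.

With probability at least $\eta/2$, therefore, $y$ exists and each of its paths $\gamma$ has two such levels $t<t'$ with $|\gamma(t')-\gamma(t)|>u$. Partition the line into intervals of length $u/50$. The *type* of $\gamma$ records $t$, $t'$ and the intervals containing
$$\gamma(t),\quad\gamma(t'),\quad\gamma(t-n_1),\quad\gamma(t'-n_1).$$
There are at most $N=N(\eta,K)$ types. One of them carries at least $1/N$ of the flow, and the normalized subflow has $A=0$ and $I\|\cdot\|^2\le KN^2$. Hence some deterministic type defines a channel $\Gamma$ in the box with
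$$\mathsf P\big(F_\Gamma(I)\le KN^2\big)\ge\eta/(2N).$$
By Lemma 4.1, $\mathsf EF_\Gamma(I)\le C(\eta,K)$.

Let $a,a',b,b'$ be the centers of its four intervals. Since $|a'-a|\ge0.98u$, there is a sign $\varsigma$ for which $a-\varsigma b$ and $a'-\varsigma b'$ differ by at least $0.98u$. Let $d$ be an even integer between these two numbers, at distance more than $u/50$ from both. Define the lattice symmetry
$$\Phi_d(x,s)=(\varsigma x+d,\ s+n_1).$$
A path of $\Gamma$ and a path of $\Phi_d\Gamma$ are in opposite orders on levels $t$ and $t'$, so they share a vertex.

The admissible values of $d$ span more than $u/2$. We can thus choose two of them, possibly equal, with $|d_0+\varsigma d_1|\ge u/4$. The map $\Phi_{d_0}\Phi_{d_1}$ is the translation by $(d_0+\varsigma d_1,2n_1)$. So the channels
$$\Gamma,\quad\Phi_{d_0}\Gamma,\quad\Phi_{d_0}\Phi_{d_1}\Gamma,\quad\Phi_{d_0}\Phi_{d_1}\Phi_{d_0}\Gamma,\quad\dots$$
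lie within $C(K)w_n$ of the line of slope $\sigma=(d_0+\varsigma d_1)/(2n_1)$. Lemma 4.2(c) gives $|\sigma|\ge c(\eta,K)w_n/n$.

Sample a path from the optimal flow of each channel, and switch from each path to the next where they meet. Successive overlaps occupy disjoint ranges of levels, so this defines a random path. Every edge belongs to at most two channels. The cost up to level $T$ is therefore at most twice the sum of the costs of the first $1+T/n_1$ channels. ∎

**Proposition 4.4.** *We have $cL^{\beta/2}\le s_L\le C\sqrt L$.*

*Proof.* Let $n$ be a multiple of $6$ nearest to $\sqrt L$. A single path of $n$ steps has $\|y\|^2=n$. So (P5) and Lemma 4.3 show that $(n,1/n)$ is $C$-conducting. Since $w_n/L\le C/n$, (4.2) gives the upper bound.

Call an edge *long* if it begins an open path of $n$ steps. Along any path, each of the first $L$ edges is long or begins a stretch of $n$ edges containing a closed one. For a unit flow $z$ this gives
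$$L\le nA(z)+\sum_{e\text{ long}}z_e.$$
Take $z$ optimal. Cauchy–Schwarz and (P4) yield $L\le ns_L+2L(s_Ln^{-\beta})^{1/2}$, and the lower bound follows. ∎

### 4.3. The scale of the optimal flow

Let $n$ be a multiple of $6$ such that $M=\lfloor2L/n\rfloor$ lies in $[L^{\beta/3},L^{2/3}]$, and write $w=w_n$. For $0\le k<M$, *row* $k$ lies between levels $kn$ and $(k+1)n$.

For a lifted path $\gamma$, let $\operatorname{osc}_k(\gamma)$ be the width of its range in row $k$, divided by $w$. Put $\operatorname{osc}(\gamma)=\sum_k\operatorname{osc}_k(\gamma)$, and let $N(\gamma)$ be the number of closed edges of $\gamma$.

**Lemma 4.5.** *(a) With probability at least $1-CLe^{-M}$, all paths satisfy $\operatorname{osc}(\gamma)\le C(M+N(\gamma))$.*

*(b) For all $K,\varepsilon>0$ there is $\eta>0$ with the following property. Fix $H$, and take $M'\ge M/(2H)$ consecutive slabs of $H$ rows. Divide the bottom of each slab in the same way into cells of length $Hw$, one of which may be shorter. Suppose each cell is marked with probability at most $\eta$, depending only on the edges of its slab. Then, with probability $1-o(1)$, no path with $\operatorname{osc}(\gamma)\le KM$ enters more than $\varepsilon M'$ slabs through marked cells.*

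*Proof.* (a) Divide the plane into vertical strips of width $Kw$. For each row, record the leftmost and rightmost strips visited by $\gamma$. Let $m_k$ be the difference of their indices, and let $m=\sum m_k$. Ranges in consecutive rows intersect, so for given $(m_k)$ there are at most
$$CL\prod_k(1+m_k+m_{k+1})\le CLe^{2m}$$
records. Hence there are at most $LC^m$ records with a given $m\ge M$.

At least $m-M$ pairs of a row and a strip are fully crossed. If $m\ge2(M+N(\gamma))$, then at least $m/2$ of them are crossed by open paths. These events are independent, and by Lemma 4.2(a) each has probability at most $2(1-c_1)^K$. For a large absolute $K$, a union bound excludes all such records outside probability $CLe^{-M}$. Finally, $\operatorname{osc}(\gamma)\le K(m+M)$.

(b) Along such a path, the cell index has total variation at most $(2K+2)M'$. There are thus at most $2L\,C(K)^{M'}$ possible sequences of cells. The probability in question is at most $2L\,(2C(K)\eta^\varepsilon)^{M'}$, which tends to $0$ for small $\eta$. ∎

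In the next lemma it is essential that $K_*$ does not depend on $\Lambda$.

**Lemma 4.6.** *There is an absolute $K_*$ such that every $\Lambda\ge1$ admits $a(\Lambda)>0$ with the following property. If $L$ is large and some unit flow $z$, depending on the configuration, satisfies*
$$\mathsf EA(z)\le a(\Lambda)M,\qquad\mathsf EQ(z)\le\Lambda M,$$
*then $(n,w/L)$ is $K_*$-conducting.*

*Proof.* Divide the bottom of each row into $D=\lceil2L/w\rceil$ cells. Call a cell *alive* if an open path from it crosses $r$ rows. By Lemma 4.2(d), choose $r$ so that this has probability at most $1/\Lambda$. Put $a=1/(800r)$.

With probability at least $1/4-o(1)$, the conclusion of Lemma 4.5(a) holds and
$$A(z)\le4aM,\qquad Q(z)\le4\Lambda M,\qquad\#\{\text{alive cells}\}\le4DM/\Lambda.$$
Fix such a configuration. Sample a path $\gamma$ from $z$ and a uniform row $k$. The mean of $\operatorname{osc}(\gamma)$ is at most $CM$. We discard pairs $(\gamma,k)$ in four steps, each of probability at most $1/100$.

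1. Discard the pair if $k+r>M$, or if $\gamma$ has a closed edge in rows $k,\dots,k+r-1$. This has probability at most $r/M+4ar$.
2. Discard it if $\operatorname{osc}_k(\gamma)>K$, where $K$ is a large absolute constant.

The remaining segments start in alive cells. Let $z^\alpha$ be the flow formed by those that start in cell $\alpha$, and let $f_\alpha$ be its demand. These flows are open, and $\sum_\alpha\|z^\alpha\|^2\le Q(z)$.

3. Discard the cells with $f_\alpha<\Lambda/(400D)$. Their demands total at most $M/100$.
4. Discard the cells with $\|z^\alpha\|^2>400\Lambda f_\alpha$. Their demands also total at most $M/100$.

Each remaining cell has $\|z^\alpha/f_\alpha\|^2\le400^2D$.

Mark a cell if its row is crossed, within distance $Kw$ of the cell, by an open unit flow of squared norm at most $400^2D$. On average, $\gamma$ enters at least $0.96M$ rows through marked cells. So some path with $\operatorname{osc}(\gamma)\le2CM$ does so in more than $M/2$ rows.

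By Lemma 4.5(b), some cell is therefore marked with probability at least an absolute $\eta$. Since $Dw/L\le3$, Lemma 4.3 applies with absolute constants. ∎

**Proposition 4.7.** *For large $L$ the following hold.*

*(a) There is $n$ with $cs_L\le M\le Cs_L$ such that $(n,w/L)$ is $K_*$-conducting.*

*(b) Every unit flow $z$ with $\mathsf EQ(z)\le2s_L$ has $\mathsf EA(z)\ge cs_L$.*

*Proof.* By Proposition 4.4, values of $M$ of order $s_L$ are in the permitted range.

For (a), choose $M$ between $s_L/a(1)$ and $2s_L/a(1)$, and apply Lemma 4.6 to an optimal flow.

For (b), choose $M$ between $s_L/K$ and $2s_L/K$, and put $\Lambda=2K$. If $\mathsf EA(z)\le a(\Lambda)M$, then Lemma 4.6 and (4.2) give $s_L\le CM\le2Cs_L/K$, with $C$ independent of $K$. This is impossible for $K=3C$. ∎

## 5. Behavior of the price of anarchy at the threshold

### 5.1. Size and demand

Fix $n,M,w$ as in Proposition 4.7(a), and put $I=w/L$. When the average load is $j$, the expected optimal cost per edge is
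$$W_L(j)=\frac{\mathsf EV_L(2Lj)}{4L^2}.$$
We show that this quantity is asymptotically the same for comparable sizes. The idea is to cut an optimal flow into thin, nearly straight lanes. A lane that is too cheap could be repeated to produce a flow of less than optimal cost in the other network.

**Lemma 5.1.** *Given $K,\delta>0$ and an integer $H_0$, there is a finite set $\mathcal H$ of multiples of $H_0$, all dividing $H^*=\max\mathcal H$, with the following property. Let $\gamma$ be a random path across $M_1$ rows, where $H^*$ divides $M_1$ and $\mathsf E\sum_k\operatorname{osc}_k(\gamma)\le KM_1$. Then for some $H\in\mathcal H$, in a slab chosen uniformly among the $M_1/H$ consecutive slabs of $H$ rows, $\gamma$ stays within $\delta Hw$ of its chord with probability at least $1-\delta$.*

*Proof.* Let $H_i=H_0J^i$ for $0\le i\le N$. Let $w\Delta_k$ be the displacement of $\gamma$ in row $k$. The sequences $a_k=1+\operatorname{osc}_k(\gamma)$ and $a'_k=a_k+\Delta_k$ are at least $1$, and their expected averages are at most $1+2K$.

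In a uniform slab of $H_i$ rows, let $\bar a_i$ be the average of $a$. Let $\nu_i$ give the shares of its sum in the $J$ subslabs. Define $\bar a'_i$ and $\nu'_i$ likewise. If $\upsilon$ is the uniform distribution, Pinsker's inequality gives
$$\tfrac12\,\mathsf E\|\nu_i-\upsilon\|_1^2\le\mathsf E\,\mathrm{KL}(\upsilon\,\|\,\nu_i)=\mathsf E\log\bar a_i-\mathsf E\log\bar a_{i-1}.$$
The right side telescopes. So for some $i$,
$$\mathsf E\|\nu_i-\upsilon\|_1^2+\mathsf E\|\nu'_i-\upsilon\|_1^2\le\frac{4\log(1+2K)}N.$$

Take $S=4(1+2K)/\delta$, then $J\ge4S/\delta$, and then $N$ large. With probability at least $1-\delta$, we have $\bar a_i+\bar a'_i\le S$ and both distances are at most $1/J$.

Since $\Delta=a'-a$, the path is then within $SH_iw/J$ of its chord at the boundaries of the subslabs. Within a subslab, the path moves by at most $2SH_iw/J$ and the chord by at most $SH_iw/J$. The total is at most $\delta H_iw$. ∎

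Let $L'$ and $j$ be such that $\mu=2Lj$ and $2L'j$ both lie in $[1/4,4]$. Let $j'\mapsto\pi j'-\chi$ be a supporting line of the convex function $W_{L'}$ at $j$. By (4.2), $W_{L'}(2j)\le Cj/n$. Hence
$$0\le\chi\le\pi j,\qquad\pi\le C/n.\tag{5.1}$$

Let $\varepsilon$ be the reciprocal of a large integer and let $B=\varepsilon^{-2}$. Let $g\ge g_0(\varepsilon)$ be a large integer that stays bounded as $L\to\infty$. Define
$$f=\frac{\mu}{\lfloor2L/(\varepsilon^2gw)\rfloor},\qquad u_0=\frac fj=(1+o(1))\,\varepsilon^2gw.$$
These will be the demand and the mean width of a lane.

A *parallelogram* $P$ is a channel $\{x_0+\xi t\le x<x_0+\xi t+u\}$ across $Bg$ rows, with $u$ even and $\varepsilon u_0\le u\le2u_0/\varepsilon$. Its *ends* are its first $g$ and last $g$ rows. Let $Y_P$ be the minimum, over flows of demand $f$ in $P$, of the *weighted cost*
$$\mathsf{SC}(z)+2\,\mathsf{SC}(z|_{\text{ends}}).$$

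**Lemma 5.2.** *For large $L$, every parallelogram satisfies*
$$\mathsf EY_P\ge y_P:=Bg\big(n(\pi f-\chi u)-C\varepsilon f\big).$$

*Proof.* We may assume $\chi u\le\pi f$ and, by reflection, $\xi\ge0$.

In $\mathcal G_{L'}$, place $k=\lfloor2L'/u\rfloor$ translates of $P$ side by side, leaving one gap narrower than $u$. Call this a *stage*. Obtain each further stage by a lattice translation of height $(B-1)gn$, whose horizontal part is within $1$ of $\xi(B-1)gn$. Consecutive stages overlap in $g$ rows. In every copy of $P$, use a flow attaining its weighted minimum.

At the bottom of each overlap, start $\lfloor u/(3K_*w)\rfloor$ disjoint tubes of negative slope inside each copy of the lower stage. This number is positive if $g_0$ is large. All the tubes are parallel, so they remain disjoint. Across the overlap they move left, relative to the copies, by at least $gw/K_*\ge8u$.

Consider a path in a tube that starts in copy $i+1$. It meets every path in copy $i$ of the lower stage. Afterwards it meets every path in copy $i-2$ of the upper stage. Dividing the demand $f$ equally among these tubes and switching paths, we transfer the flow from the first copy to the second.

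Each tube carries at most $Cwf/u\le CI/\varepsilon$. By (4.1), the expected cost of the tubes in one transfer is at most $Cfg/\varepsilon=C\varepsilon fBg$. At most three loads are superposed in an overlap, so (2.1) gives
$$\mathsf EV_{L'}(kf)\le k\Big(\frac{2L'}{(B-1)gn}+1\Big)\big(\mathsf EY_P+C\varepsilon fBg\big).$$
On the other hand, the supporting line gives
$$\mathsf EV_{L'}(kf)\ge2L'k\big(\pi f-(1+o(1))\chi u\big).$$
Compare the two bounds, using $n\chi u\le n\pi f\le Cf$. ∎

**Proposition 5.3.** *As $L\to\infty$, we have $W_{L'}(j)=(1+o(1))W_L(j)$, uniformly for $2Lj,\,2L'j\in[1/4,4]$.*

*Proof.* By symmetry it suffices to bound $W_L(j)$ from below.

*Step 1: cheap trapezoids are rare.* Let $R\ge\varepsilon^{-2}$ be an integer and put $H=RBg$. In a slab of $H$ rows, consider the trapezoids such that:

- the corners have horizontal coordinates in $\varepsilon u_0\mathbb Z$;
- both bases have length in $[\varepsilon u_0,\,3u_0/(2\varepsilon)]$;
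- the left side has displacement at most $2Hw/\varepsilon$.

Cut such a trapezoid into $R$ pieces of $Bg$ rows. Cover piece $l$ by the parallelogram $P_l$ with the same left side, whose width $u_l$ is the least even integer exceeding the maximal width of the piece. Call the trapezoid *cheap* if every $P_l$ contains a path and
$$\sum_lY_{P_l}<\sum_ly_{P_l}-\varepsilon fH.$$

Since $f\le1$, we have $fF_P(f)/2\le Y_P\le3fF_P(f)$. Lemma 4.1 then gives $\mathsf EY_P^2\le C(f+\mathsf EY_P)^2$. Put
$$X_l=Y_{P_l}\,\frac{(y_{P_l})_+}{\mathsf EY_{P_l}}.$$
These variables are independent and nonnegative. By Lemma 5.2 and (5.1), they satisfy $X_l\le Y_{P_l}$ and $\mathsf EX_l^2\le C(fBg)^2$. The inequality $e^{-x}\le1-x+x^2/2$ for $x\ge0$ yields
$$\mathsf P\Big(\sum X_l\le\sum\mathsf EX_l-t\Big)\le\exp\Big(-\frac{t^2}{2\sum\mathsf EX_l^2}\Big).$$
So a given trapezoid is cheap with probability at most $e^{-c\varepsilon^2R}$.

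Mark a cell of length $Hw$ if some cheap trapezoid has its lower left corner within distance $Hw$ of it. This has probability at most $C(\varepsilon)R^2e^{-c\varepsilon^2R}$, whatever the value of $g$. Fix $R=R(\varepsilon)$ so that Lemma 4.5(b) applies with $K=1/\varepsilon$.

*Step 2: lanes.* Let $z$ be optimal in $\mathcal G_L$ at demand $\mu$, and let $\psi$ be the stream function of its periodic lift. For $s\in\mathbb R$, the edges across which $\psi$ passes from a value at most $s$ to a value above $s$ form a path $\gamma_s$. These paths are ordered from left to right, and $\gamma_{s+\mu}=\gamma_s+2L$. Integrating them over a period gives $z$. For uniform $s$, Lemma 4.5(a) gives $\mathsf E\operatorname{osc}(\gamma_s)\le CM$.

Take $\mathcal H$ from Lemma 5.1, with $\delta=\varepsilon^3/(2RB)$ and $H_0=RBg_0$. Skip an independent number of initial rows, uniform in $\{0,\dots,H^*-1\}$. Keep the next $M_1$ rows, where $M_1$ is the largest multiple of $H^*$ not exceeding $M-H^*$. The lemma provides a deterministic $H\in\mathcal H$. This fixes $g=H/(RB)$, and hence $f$ and $u_0$. Note that $\delta Hw\le\varepsilon u_0$.

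Let $s_0$ be independent and uniform in $[0,f)$. For $0\le i<\mu/f$, *lane* $i$ is the flow formed by the paths $\gamma_s$ with $s_0+if\le s\le s_0+(i+1)f$. Its width on a level is the distance between its two boundary paths. On every level, the widths sum to $2L$ and have average $u_0$.

Call a pair of a lane and a slab *regular* if:

1. both boundary paths stay within $\varepsilon u_0$ of their chords;
2. the widths at the bottom and at the top are at most $u_0/\varepsilon$;
3. the left boundary has displacement at most $Hw/\varepsilon$;
4. the left boundary enters the slab through an unmarked cell.

Each boundary of a uniform lane has the law of $\gamma_s$ with $s$ uniform modulo $\mu$. Use Lemma 5.1 for the first condition and Markov's inequality for the next two. For the last, use Markov's inequality and Lemma 4.5(b). The expected fraction of irregular pairs is at most $C\varepsilon$.

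*Step 3: summing the costs.* For any pair, let $\bar u$ be the mean of its bottom and top widths.

If the pair is regular, move both chords outwards by $\varepsilon u_0$ and round their endpoints outwards to the grid. The result is a trapezoid as in Step 1 that contains the lane and is not cheap. Its widths $u_l$ have average at most $\bar u+7\varepsilon u_0$. Since $n\chi u_0\le Cf$, the weighted costs of the lane in the $R$ pieces sum to at least
$$Hn(\pi f-\chi\bar u)-C\varepsilon fH.$$
For an irregular pair the same bound holds with $CfH$ in place of $C\varepsilon fH$, by (5.1).

Sum over all pairs. In each slab the demands sum to $\mu$, the quantities $\bar u$ sum to $2L$, and $\pi\mu-2L\chi=2L\,W_{L'}(j)$. The expected total is therefore at least
$$2LM_1n\,W_{L'}(j)-C\varepsilon M.$$
By the random shift, each row belongs to an end with probability at most $2/B$. So (2.1) bounds the same total by $(1+4\varepsilon^2)\,4L^2W_L(j)$.

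Finally, $M_1n=(2-o(1))L$ and $M\le Cs_L\le CL^2W_L(j)$. Let $L\to\infty$ and then $\varepsilon\to0$. ∎

### 5.2. The peak

**Theorem 5.4.** *There is $c>0$ such that, for all large $N$,*
$$\sum_{L=2}^N\frac{\mathsf E_{p_c}\mathsf{PoA}_L-1}{L}\ge c\log N.$$

*Proof.* Put $q=\sqrt2$. For real $x\ge2$ and $L=\lceil x\rceil$, let
$$s(x)=s_L,\qquad r(x)=\frac{s(qx)}{s(x)},\qquad\Pi(x)=\mathsf E\,\mathsf{PoA}_L.$$
Apply Proposition 5.3 with $L'=\lceil q^ix\rceil$ and $j=1/(2L')$. Since $W_L(j)=j\,\mathsf Eh_L(2Lj)/(2L)$, we obtain
$$\mathsf Eh_L(q^{-i})=(1+o(1))\,q^{-i}s(q^ix),\qquad i=1,2.\tag{5.2}$$

Let $z$ attain $h_L(1/q)$. Then $\mathsf EQ(z)\le qs_L$, and
$$qh_L(1/q)=qA(z)+Q(z)\ge h_L(1)+(q-1)A(z).$$
Proposition 4.7(b), the monotonicity of $h_L$ and (5.2) now give, for some $c_0>0$ and all large $x$,
$$1+c_0\le r(x)\le q+o(1).\tag{5.3}$$

Lemma 2.1 and Proposition 4.4 imply
$$\Big|\Pi(x)-\frac{\mathsf E\lambda_L}{s_L}\Big|\le2\,\mathsf E\Big|1-\frac{V_L(1)}{s_L}\Big|\le\frac2{\sqrt{s_L}}\to0.$$
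Take expectations in (2.2) at $\mu=1/q$ and substitute (5.2). After multiplying by $q/(q-1)$, we get
$$(q+1)\,s(qx)\le s(2x)+q\,\Pi(x)\,s(x)+o(s(x)).$$
Dividing by $s(qx)$ and rearranging gives
$$\frac q{r(x)}\big(\Pi(x)-1\big)\ge\frac{(r(x)-1)(q-r(x))}{r(x)}+r(x)-r(qx)-o(1).$$
By (5.3) and the inequality $(q-r)/r\ge\log(q/r)$,
$$q\big(\Pi(x)-1\big)\ge c_0\log\frac q{r(x)}+r(x)-r(qx)-o(1).$$

Integrate over $[2,N]$ against $dx/x$. The difference $r(x)-r(qx)$ contributes $O(1)$. By Proposition 4.4,
$$\int_2^N\log r(x)\,\frac{dx}x=\int_N^{qN}\log s(x)\,\frac{dx}x+O(1)\le\frac{\log q}2\log N+O(1).$$
Therefore
$$\int_2^N\big(\Pi(x)-1\big)\frac{dx}x\ge\Big(\frac{c_0\log q}{2q}-o(1)\Big)\log N.$$
The integral differs from the sum in the statement by $O(1)$. ∎

**Corollary 5.5.** *(a) $\mathsf E_p\mathsf{PoA}_L\to1$ if and only if $p\ne p_c$.*

*(b) For some $c>0$, the set $\mathcal S=\{L:\mathsf E_{p_c}\mathsf{PoA}_L\ge1+c\}$ has positive lower logarithmic density. Any maximizers of $p\mapsto\mathsf E_p\mathsf{PoA}_L$ converge to $p_c$ along $\mathcal S$.*

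*(c) Any maximizers of $p\mapsto\sum_{L=2}^N\mathsf E_p\mathsf{PoA}_L/L$ converge to $p_c$ as $N\to\infty$.*

*Proof.* The density statement follows from Theorem 5.4, because $1\le\mathsf{PoA}_L\le2$. The other statements follow by comparing Theorem 5.4 with the uniform convergence in Theorem 3.5. ∎

*Remark 5.1.* The average over sizes is used to cancel the term $r(x)-r(qx)$, and to control the scales on which $r(x)$ is close to $q$. Whether $\liminf_L\mathsf E_{p_c}\mathsf{PoA}_L>1$ remains open.

## 6. List of symbols

| Symbol | Meaning |
|---|---|
| $A,\ Q$ | social cost on closed and on open edges |
| $F_\Gamma(I)$ | crossing cost of the channel $\Gamma$ |
| $\mathcal G_L$ | network of size $L$ |
| $h_L,\ V_L$ | optimal cost per user and in total |
| $M,\ n$ | number and height of the rows |
| $s_L$ | expected optimal cost at $p_c$ and unit demand |
| $w_n$ | box-crossing width at height $n$ |
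| $W_L(j)$ | expected optimal cost per edge at average load $j$ |
| $\lambda_L$ | equilibrium cost at unit demand |
| $\rho(p)$ | least energy of a stationary flow of density $1$ |
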